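\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\O{{\mathcal O}}
\def\D{{\mathcal D}}
\def\B{{\mathcal B}}
\def\HH{{\mathcal H}}
\def\TT{{\mathbf T}}
\def\LL{{\mathbf L}}
\def\n{{\mathbf N}}
\def\Fns{{\mathcal F}_g^{\mathbf N,ns}}
\def\Fbar{\overline{\mathcal F}}

\begin{document}

\title[Uniruled moduli spaces of non-standard Nikulin surfaces]{Uniruled moduli spaces of non-standard Nikulin surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

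\begin{abstract}
Polarized Nikulin surfaces of non-standard type exist in every odd genus $g\geq 3$ and form an irreducible moduli space of dimension $11$. We determine when this space is uniruled, for all $g$ other than $75$ and $95$: this happens exactly when $g\leq 59$ or $g=63,65,67,71,79,83$. In the complementary genera the moduli space carries a canonical form. To prove uniruledness we use pencils on four Fano threefolds with an involution. They force every pluricanonical form to vanish along Noether--Lefschetz divisors whose total volume is too large.
\end{abstract}

\maketitle

\section{Introduction}

Nikulin surfaces are the minimal resolutions of quotients of $K3$ surfaces by symplectic involutions. Their hyperplane sections are Prym curves, and for the moduli space $\mathcal R_g$ they play the part that $K3$ surfaces play for $\mathcal M_g$, cf.~\cite{FV1}. By \cite{vGS}, primitively polarized Nikulin surfaces of genus $g$ form one irreducible family, called \emph{standard}, when $g$ is even. For odd $g$ there is also a second, \emph{non-standard}, family. Its moduli space $\Fns$ has dimension $11$.

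The birational geometry of these spaces has been studied through projective models. In the standard case the moduli space is unirational for $g\leq 7$ \cite{FV1,FV2} and rational for $g=8$ \cite{Ve}. In the non-standard case, building on models from \cite{GS}, Knutsen, Lelli-Chiesa and Verra \cite{KLV2} proved that $\Fns$ is rational for $g=7,11$ and unirational for $g=9$. This leaves the question of how far the Kodaira dimension stays negative. We answer it in all genera but two.

\begin{thm}\label{thm:main}
Let $g\geq 3$ be odd. Then $\Fns$
\begin{itemize}
\item[(i)] is uniruled for $g\leq 59$ and for $g=63,65,67,71,79,83$;
\item[(ii)] has non-negative Kodaira dimension for $g=61,69,73,77,81$, for $85\leq g\leq 93$ and for $g\geq 97$.
\end{itemize}
\end{thm}

In particular, $61$ is the first genus in which $\Fns$ is not uniruled. Our arguments do not decide the cases $g=75$ and $g=95$. The proof of (ii) also shows that $\Fns$ is of general type for $g\geq 393$; we have not tried to optimize this bound. Since the Prym--Nikulin map is birational onto its image for $g\geq 13$ \cite{KLV1}, the locus of non-standard Nikulin sections in $\mathcal R_g$ is not rationally connected in the genera listed in (ii).

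Most of the work goes into (i), which we prove without a projective model of the general surface. A pluricanonical form on $\Fns$ is a modular form vanishing along certain mirrors, and the volume of its divisor is fixed by its weight. If the mirrors alone have too large a volume, the moduli space is uniruled. This criterion is due to Barros, Beri, Flapan and Williams \cite{BBFW}, after Gritsenko and Hulek \cite{GH}. Our estimates for the mirrors give uniruledness in this way for $g\leq 27$.

To go further we exhibit more zeros. Along a Noether--Lefschetz divisor, a $K3$ surface of large degree may acquire a second polarization of small degree, and so become an anticanonical divisor in a Fano threefold. If it has an anticanonical curve that splits suitably, it moves in a pencil that never leaves the Noether--Lefschetz divisor. We construct such pencils equivariantly, and prove that every $m$-canonical form vanishes to order at least $m$ along the divisor that they cover (Proposition~\ref{prop:van}). No control of the singular members of the pencils is needed.

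Using pencils to force an effective divisor to contain a special locus is familiar from $\mathcal M_g$, cf.~\cite{FP}. For curves on Noether--Lefschetz divisors in slope estimates see \cite{BHK}. Anticanonical pencils with reducible base curve occur among the building blocks of \cite{CHNP}.

Part (ii) follows the quasi-pullback method of \cite{BKPS,Ko,GHS1}. Borcherds' form of weight $12$ is too heavy in dimension $11$, and we replace it with a reflective form of weight $8$ from \cite{Sch}.

In \S\ref{sec:per} we describe $\Fns$ as a modular variety and estimate the volumes of its Heegner divisors. The pencils are the subject of \S\ref{sec:pen}. The two parts of Theorem~\ref{thm:main} are proved in \S\ref{sec:low} and \S\ref{sec:high}. We work over $\CC$.

\section{Nikulin surfaces of non-standard type and Heegner divisors}\label{sec:per}

We use the terminology of \cite{KLV2}.

\begin{definition}
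A \emph{primitively polarized Nikulin surface of genus $g$} consists of a $K3$ surface $S$, a class $M$ such that $2M$ is the sum of eight disjoint smooth rational curves, and a primitive nef class $H$ with $H^2=2g-2$ and $H\cdot M=0$. Let $\n$ be the lattice spanned by $M$ and the eight curves. The triple $(S,M,H)$ is \emph{non-standard} if $\ZZ H\oplus\n$ is not primitive in $\Pic S$.
\end{definition}

Throughout, $g=2d+1$. Let $X$ be the minimal model of the double cover defined by $M$, and $\iota$ its symplectic involution. By \cite[\S1]{vGS}, the anti-invariant part of $H^2(X,\ZZ)$ is $E_8(-2)$ and the invariant part is
\[
\TT=U^{\oplus 3}\oplus E_8(-2).
\]
Moreover, pull-back identifies $\n^\perp$ with $\{z+\iota^*z\}=2\TT^\vee$. Write $2h$ for the pull-back of $H$. Then $h^2=2d$ and $h$ is primitive in $\TT^\vee$. The surface is non-standard if and only if $H\cdot\n^\perp\subset2\ZZ$, that is, if and only if $h\in\TT$.

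Let $e_i,f_i$ be the standard bases of the three copies of $U$. By Eichler's criterion \cite[Prop.~3.3]{GHS2}, every $h\in\TT$ of square $2d$ that is primitive in $\TT^\vee$ is equivalent to $e_1+df_1$. Hence
\[
\LL:=h^\perp\simeq U^{\oplus2}\oplus E_8(-2)\oplus\ZZ w,\qquad w^2=-2d.
\]
Let $\D$ be a component of the period domain of $\LL$, and let $G$ be the group of isometries of $\TT$ that fix $h$ and preserve $\D$. The Weyl group $W(E_8)$ surjects onto the orthogonal group of the discriminant form of $E_8(-2)$. Therefore every element of $G$ extends to the $K3$ lattice, and the Torelli theorem shows that $\Fns$ is birational to $G\backslash\D$. For the same reason $G$ is generated by $W(E_8)$ and the group $\widetilde O^+(\LL)$ of isometries that preserve $\D$ and act trivially on $\LL^\vee/\LL$.

\begin{notation}\label{not:v}
Let $v\in\LL^\vee$ be primitive with $v^2<0$. It is the orthogonal projection of some $x\in\TT^\vee$, unique modulo $h$. We set
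\[
a=x\cdot h,\qquad n=-\frac{v^2}{2}=\frac{a^2-2d\,x^2}{4d}.
\]
The class of $v$ in $\LL^\vee/\LL\simeq\ZZ/2d\oplus\TT^\vee/\TT$ is $(a,x)$. We say that $v$ has \emph{type I} if $x\in\TT$, and \emph{type II} if $x^2$ is odd. The latter condition singles out $120$ classes in $\TT^\vee/\TT$, which are permuted transitively by $W(E_8)$. Put $\varepsilon(t)=9/8$ for even $t$ and $\varepsilon(t)=3/4$ for odd $t$, and define
\[
\mu(v)=\begin{cases}
\bigl(\varepsilon(x^2/2)+\varepsilon(x^2/2+a+d)\bigr)\,n^{11/2}&\text{in type I,}\\
240\,n^{11/2}&\text{in type II.}
\end{cases}
\]
Finally, $Z(v)$ is the reduced union of the $G$-translates of $\D\cap v^\perp$.
\end{notation}

The \emph{degree} of an invariant divisor on $\D$ is its volume modulo a torsion free subgroup of finite index, normalized so that the divisor of a modular form of weight $k$ has degree $k$.

\begin{lemma}\label{lem:vol}
Let $v$ be of type I or II. If $d\nmid a$, then
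\[
\deg Z(v)\geq\frac{2^{13}}{693\sqrt d}\,\mu(v).
\]
If $a=0$, then $\deg Z(v)$ is at least half of the right hand side.
\end{lemma}

\begin{proof}
For $\gamma\in\LL^\vee/\LL$, let $H(\gamma,n)$ be the sum of the divisors $\D\cap y^\perp$ over all $y\in\gamma+\LL$ with $y^2=-2n$. Its degree is the absolute value of a coefficient of the Eisenstein series of weight $13/2$ attached to $\LL$, cf.~\cite[Thm.~I]{Ku}. By \cite{BK}, this gives Siegel's formula
\begin{equation}\label{eq:siegel}
\deg H(\gamma,n)=\frac{(2\pi)^{13/2}\,n^{11/2}}{\Gamma(13/2)\sqrt{2^9d}}\prod_p\delta_p ,
\end{equation}
where $\delta_p$ is the $p$-adic density of the solutions of $y^2/2=-n$ in $\gamma+\LL$. Let $P(\gamma,n)$ be the part of $H(\gamma,n)$ coming from vectors that are primitive in $\LL^\vee$. By M\"obius inversion, \eqref{eq:siegel} holds for $P(\gamma,n)$ if $\delta_p$ only counts solutions that are not divisible by $p$ in $\LL^\vee$. We bound these densities from below.

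For odd $p$, the summand $U^{\oplus2}\oplus E_8(-2)$ reduces to a split form of rank $12$. This form takes each value on at least $p^{11}-p^5$ non-zero vectors, so $\delta_p\geq1-p^{-6}$ by Hensel's lemma. As $\prod_{p>2}(1-p^{-6})=960/\pi^6$ and $\Gamma(13/2)=10395\sqrt\pi/64$, we obtain
\[
\deg P(\gamma,n)\geq\frac{2^{14}}{693\sqrt d}\,\delta_2\,n^{11/2}.
\]
In type II, the reduction modulo $2$ of the equation is a non-constant affine function of the $E_8(-2)$-component, whence $\delta_2=1$. In type I, fix the components of $y$ outside $U^{\oplus2}$. The quadratic form of $U^{\oplus 2}$ must then take a value $t$ that has the parity of $x^2/2$ for half of the choices, and that of $x^2/2+a+d$ for the other half. Modulo $2$ this form takes the value $0$ on nine non-zero vectors and the value $1$ on six. Hence $2\delta_2\geq\varepsilon(x^2/2)+\varepsilon(x^2/2+a+d)$.

By Eichler's criterion, the orbit $Gv$ consists of all primitive vectors with the same type, the same $n$ and the same $a$ modulo $2d$. The sum of the corresponding divisors $P(\gamma,n)$, one in type I and $120$ in type II, is therefore $Z(v)$ if $d\nmid a$, and $2Z(v)$ if $a=0$.
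\end{proof}

To detect uniruledness we need slightly twisted pluricanonical forms. Choose $k_0$ such that the cusp forms of weight $k_0$ and trivial character for $G$ define a birational map. Let $\Fbar$ be a smooth projective model of $G\backslash\D$ on which this map is a morphism, and let $\HH$ be the pull-back of the hyperplane class. It is big and base point free.

\begin{definition}
For $k=jk_0$, an \emph{$(m,k)$-form} is a non-zero section $\sigma$ of $mK_{\Fbar}+j\HH$.
\end{definition}

Locally on $\Fbar$ we can write
\begin{equation}\label{eq:local}
\sigma=\phi^j\sigma_\phi ,
\end{equation}
where $\phi$ is a cusp form of weight $k_0$ and $\sigma_\phi$ is a regular $m$-canonical form. The map $\D\dashrightarrow\Fbar$ is defined in codimension one, so $\sigma$ pulls back to a holomorphic modular form $F_\sigma$ of weight $11m+k$ and character $\det^m$.

The group $G$ contains the reflection in $v$ when $a=0$ and either $v$ has type I and $n=1$, or $v$ has type II and $n=1/2$. The map to $\Fbar$ ramifies along the mirrors. Hence $F_\sigma$ vanishes to order at least $m$ along these two divisors $Z(v)$.

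\section{Pencils on Fano threefolds}\label{sec:pen}

\subsection{Four threefolds with an involution}
We use the following smooth Fano threefolds $Y_0$, each with an action of $\PGL(2)$ (cf.~\cite{MU,CPS}) and an involution $\iota$. In each case $-K_{Y_0}$ is very ample. We write $-K_{Y_0}=iA$, and $A^2$ denotes the square of $A$ on an anticanonical surface.
\begin{itemize}
\item $A^2=22$, $i=1$. The Mukai--Umemura threefold, with $\iota\in\PGL(2)$.
\item $A^2=10$, $i=2$. The quintic Del Pezzo threefold in $\PP(\Sym^6\CC^2)$, with $\iota\in\PGL(2)$.
\item $A^2=12$, $i=2$. The divisor $\sum x_jy_j=0$ in $\PP^2\times\PP^2$, with $\iota$ exchanging the factors.
\item $A^2=28$, $i=1$. Let $Q\subset\PP(\Sym^4\CC^2)$ be the invariant quadric. The Hessian of binary quartics defines a birational involution of $Q$. Its graph $Y_0\subset Q\times Q$ is the blow-up of $Q$ along the rational normal quartic, and $\iota$ exchanges the factors.
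\end{itemize}
We give $-K_{Y_0}$ its natural linearization, so that $\iota$ acts on the fibre over a fixed point as $\det d\iota$.

\begin{lemma}\label{lem:four}
A general invariant section of $-K_{Y_0}$ cuts out a smooth $K3$ surface $X_0$ on which $\iota$ is symplectic. The involution acts as $-1$ on the fibre of $-K_{Y_0}$ at no more than two of the eight fixed points in $X_0$.
\end{lemma}

\begin{proof}
We claim that in the last three cases $\det d\iota=1$ at all fixed points. For $A^2=10$ the linearization is the square of a linearization of $A$. For $A^2=12$ the fixed locus is a conic. For $A^2=28$ the fixed locus is invariant under $\PGL(2)$, so it has no isolated points. It contains no surface either, because the only invariant prime divisors are the exceptional divisors of the two projections, and $\iota$ exchanges them.

In the first case $H^0(-K_{Y_0})=\Sym^{12}\CC^2\oplus\CC$ by \cite{MU}. So $\iota$ has trace $2$, and there are eight independent invariant sections. They would all vanish on a fixed surface, which is impossible as $K_{Y_0}$ generates $\Pic Y_0$.

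By very ampleness and averaging, the base points of the invariant sections are thus the isolated fixed points, and the general invariant section has non-zero differential there. Hence $X_0$ is smooth. Its $2$-form is the residue of an invariant $3$-form, so $\iota$ is symplectic. In the first case $\iota$ has trace $1$ on $H^0(X_0,A)$. By the holomorphic Lefschetz formula this trace is $(8-2e)/4$, where $e$ is the number of fixed points with sign $-1$. Thus $e=2$.
\end{proof}

In the first two cases $A|_{X_0}$ is primitive in $\TT^\vee$. In the last two it has the form $z+\iota^*z$, and $A/2$ is a primitive vector of $\TT^\vee$ of odd square. Up to isometry we may therefore take
\begin{equation}\label{eq:A}
A=e_1+11f_1,\quad e_1+5f_1,\quad 2e_1+4f_1+\rho,\quad 2e_1+8f_1+\rho
\end{equation}
respectively, where $\rho\in E_8(-2)$ and $\rho^2=-4$.

As in \S\ref{sec:per}, the $K3$ surfaces $X$ with a symplectic involution and an ample class of a given type \eqref{eq:A} form an irreducible family. We linearize $\O_X(iA)$ so that the sign $-1$ occurs at no more than two fixed points. By Beauville's theorem \cite{Be}, the map from the deformations of $(Y_0,X_0)$ to those of $X_0$ preserving $\Pic Y_0$ is smooth. It remains smooth on the fixed loci of $\iota$, and the fixed locus of the target is the deformation space of $(X_0,\iota,A)$. So a general $X$ in the family is cut out by an invariant anticanonical section on a smooth Fano threefold with an involution. We need a version of this for special $X$.

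\begin{prop}\label{prop:ext}
Let $(X,\iota,A)$ be as above. Assume that $iA$ is very ample and that the ideal of $X\subset\PP^N$ in the corresponding embedding is generated by quadrics. Let $\iota$ act on $\PP^{N+1}$, fixing the new coordinate $s$. Then $X=Y\cap\{s=0\}$ for an invariant normal, arithmetically Gorenstein threefold $Y\subset\PP^{N+1}$ with $\omega_Y\simeq\O_Y(-1)$ and isolated rational singularities.
\end{prop}

\begin{proof}
Deform $(X,\iota)\subset\PP^N$ over a discrete valuation ring $R$ with fraction field $K$, so that the generic fibre has a smooth invariant extension $Y_K$. Let $q_1,\dots,q_r$ be an $R$-basis of the quadrics through the family, consisting of eigenvectors. The equations of $Y_K$ are
\[
q_j(x)+s\,l_j(x)+s^2c_j ,
\]
with $l_j$ and $c_j$ defined over $K$. For an invariant vector $p$, the substitution $x\mapsto x+sp$ adds $(\partial_pq_j)$ to $l=(l_j)$. As $X$ is not a cone, the map $p\mapsto(\partial_pq_j)$ is injective modulo the maximal ideal. Its image thus has a complement $W$ in the $R$-module of equivariant tuples of linear forms, and we may assume that $l\in W\otimes K$. We have $(l,c)\neq0$, since $Y_K$ is not a cone. After a ramified base change and a rescaling of $s$, the pair $(l,c)$ is integral and has non-zero reduction $(\bar l,\bar c)$.

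Let $C$ be the special fibre of the $R$-flat homogeneous coordinate ring of the closure of $Y_K$, and put $Y=\operatorname{Proj}C$. The ring $C/sC$ is a quotient of the coordinate ring of $X$. The Hilbert function of the latter is the first difference of that of $C$. Hence the two rings coincide and $s$ is not a zero divisor. So $Y$ is arithmetically Gorenstein with $\omega_Y\simeq\O_Y(-1)$. It is smooth along $X$, hence has isolated singularities and is normal.

If $Y$ were a cone, its vertex would be a single point $(p:1)$ with $p$ invariant, and $\bar l_j=-\partial_pq_j$. The choice of $W$ would give $p=0$ and then $(\bar l,\bar c)=0$. So $Y$ is not a cone. By Ishii's theorem \cite{Is}, a normal Gorenstein Fano threefold whose non-rational locus is finite and non-empty is a cone over an anticanonical surface. Therefore $Y$ has rational singularities.
\end{proof}

\subsection{Pencils with reducible base curve}

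\begin{definition}\label{def:adm}
Let $A$ be as in \eqref{eq:A} and $D=bf_1+e_2+\beta f_2$ with $b,\beta\in\ZZ$. The primitive sublattice $\Pi=\ZZ A+\ZZ D$ of $\TT$ is \emph{admissible} if
\begin{itemize}
\item[(a)] $D^2\geq-2$, $(iA-D)^2\geq-2$ and $0<A\cdot D<iA^2$;
\item[(b)] $\Delta:=(A\cdot D)^2-A^2D^2$ is greater than $36$ and is not a power of $2$;
\item[(c)] $\Delta A^2>8\gcd(A^2,A\cdot D)^2$.
\end{itemize}
\end{definition}

Condition (c) says that a generator of $\Pi\cap A^\perp$ has square less than $-8$. The lattice is determined by the triple $(A^2,A\cdot D,D^2)$, in which $A\cdot D$ must be even if $A^2=12,28$. A basis of $\Pi_\QQ\cap\TT^\vee$ is $A,D$ if $A^2=10,22$, and $A/2,D$ if $A^2=12,28$.

\begin{prop}\label{prop:pencil}
Let $\Pi$ be admissible. A very general period in $\Pi^\perp\otimes\CC$ is the period of a surface $X\subset Y$ as in Proposition~\ref{prop:ext}. Moreover, there is an invariant linear form $s_1$ such that the pencil
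\[
X_t=Y\cap\{s_1+ts=0\},\qquad X_\infty=X,
\]
has a divisor of class $D$ in its base locus. The monodromy of this pencil fixes $\Pi$ pointwise, and its period map is not constant.
\end{prop}

\begin{proof}
Let $X$ be a marked $K3$ surface with the given period, and denote by $\iota^*$ the involution of the $K3$ lattice. For $z\in\Pic X$ the class $y=z+\iota^*z$ lies in $\Pi$ and satisfies $y^2\geq4z^2$. If $z^2=-2$ and $z\cdot A=0$, then $y=0$ by (c), so $z\in E_8(-2)$, which is absurd. We may thus choose the marking so that $A$ is ample, and then $\iota^*$ is induced by a symplectic involution. If $z^2=0$ and $0<z\cdot A\leq3$, then $A$ and $y$ span a rank two sublattice of $\Pi$ of discriminant at most $36$, against (b). By \cite{SD}, the hypotheses of Proposition~\ref{prop:ext} hold.

Set $D'=iA-D$. Linearize $\O_X(D)$ and $\O_X(D')$ compatibly with $\O_X(iA)$, and let $e$ and $e'$ be the numbers of fixed points with sign $-1$. By the holomorphic Lefschetz formula, $e$ and $e'$ are even. Reversing both linearizations if necessary, we may assume that $e\leq4$. Then $e'\leq e+2\leq 6$. If $e'=6$, then $e=4$, and reversing both again gives $(e,e')=(4,2)$. So we may assume that $e,e'\leq4$. By (a), $H^2(\O_X(D))=0$ and
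\[
\dim H^0(\O_X(D))^\iota\geq\frac12\Bigl(2+\frac{D^2}{2}+\frac{8-2e}{4}\Bigr)>0 .
\]
The same holds for $D'$. Let $s_1$ be the product of two non-zero invariant sections of $\O_X(D)$ and $\O_X(D')$. The zero divisor of the first lies on every $X_t$. So the classes $A$ and $D$ are invariant under monodromy.

Suppose that the period map is constant. The monodromy then acts on the transcendental lattice $\Pi^\perp$ by Hodge isometries, hence by $\pm1$. If $-1$ occurred, $\Pi\otimes\ZZ[\frac12]$ would be an orthogonal summand of the unimodular lattice $\TT\otimes\ZZ[\frac12]$, against (b). So the class of the $2$-form of $X$ is invariant. By the global invariant cycle theorem, a resolution of $Y$ has a non-zero holomorphic $2$-form. This is impossible, because $Y$ has rational singularities and $H^2(\O_Y)=0$.
\end{proof}

\subsection{Vanishing of pluricanonical forms}
Suppose that an admissible lattice $\Pi$ contains a vector of square $2d$ that is primitive in $\TT^\vee$. We may take this vector as our $h$. Complete $h$ to a basis $h,x$ of $\Pi_\QQ\cap\TT^\vee$, and let $v\in\LL^\vee$ be the projection of $x$. It has type I if $A^2=10,22$ and type II if $A^2=12,28$. We call $v$ and $Z(v)$ \emph{admissible}.

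\begin{prop}\label{prop:van}
For every $(m,k)$-form $\sigma$, the modular form $F_\sigma$ vanishes to order at least $m-k$ along every admissible divisor $Z(v)$.
\end{prop}

\begin{proof}
Let $\nu$ be the order of vanishing along $\D_\Pi:=\D\cap v^\perp$. We show that the leading Taylor coefficient of $\sigma$ restricts to a general pencil as a non-zero polynomial of degree at most $\nu+k-m$.

\emph{Step 1: the periods of the pencils.} The data $(Y,\iota,s,s_1)$ of Proposition~\ref{prop:pencil}, together with the base divisor of class $D$, are parametrized by a scheme of finite type. Its points account for a very general period in $\D_\Pi$, and the period maps of the pencils are not constant. We can therefore find a family of such pencils over a $9$-dimensional ball $\B$ whose period map, from an open subset of $\B\times\PP^1$ to $\D_\Pi$, has generic rank $10$. This map is multivalued, with monodromy in the subgroup of $G$ fixing $\Pi$. After shrinking $\B$, the singular members lie over finitely many disjoint graphs $t=t_l(b)$ in $\B\times\CC$.

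Fix a generator $\Omega$ of the relative dualizing sheaf twisted by $\O(1)$. Let $\omega=\omega(b,t)\in\Pi^\perp\otimes\CC$ be the class of the residue of $\Omega/(s_1+ts)$. Then $t\omega$ extends holomorphically, without zeros, across $t=\infty$.

We claim that $\omega\cdot\bar\omega$ is bounded away from zero near each point $(b_0,t_0)$ of $\B\times\CC$. Choose a point of $X_{b_0,t_0}$ where $s\neq0$ and $Y_{b_0}$ is smooth. Take fibre coordinates $z_1,z_2,z_3$ centred there, such that the function $t=-s_1/s$ is not constant on the $z_1$-axis. By Weierstrass preparation, all nearby surfaces $X_{b,t}$ project onto a fixed polydisc in $z_2,z_3$. The residue is a unit times $dz_2\wedge dz_3/(\partial t/\partial z_1)$, and the denominator is bounded. Integration proves the claim.

\emph{Step 2: a transverse coordinate.} Work near a point of a graph $t=t_l(b)$. By Brouwer's theorem, the local monodromy fixes a point $[f]$ in the closure of the complex conjugate of $\D_\Pi$. For such a point
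\begin{equation}\label{eq:f}
f^2=0,\qquad f\cdot\bar f\geq0,\qquad |f\cdot\bar\omega|\leq|f\cdot\omega|\neq0 .
\end{equation}
Indeed, write $f=\alpha\bar\omega+\alpha'\omega+f'$ with $f'$ orthogonal to $\omega$ and $\bar\omega$. Up to a positive factor, $|\alpha|^2-|\alpha'|^2$ is the determinant of the projection between the oriented real planes of $f$ and $\bar\omega$. It is positive for $[f]$ in the conjugate domain, hence non-negative on its closure. If $\alpha=0$, then $f=f'$, which contradicts $f\cdot\bar f\geq0$.

Let $v_0$ be a real multiple of $v$ with $v_0^2=-2$. For $u\in\CC$ set
\[
\omega_u=\omega+u\,v_0+\frac{u^2}{f\cdot\omega}\,f .
\]
Then $\omega_u^2=0$, and \eqref{eq:f} gives $\omega_u\cdot\bar\omega_u\geq\omega\cdot\bar\omega-4|u|^2$. By Step 1, for $u$ in a fixed small disc we have $[\omega_u]\in\D$, and $\omega_u\cdot\bar\omega_u$ is bounded away from zero. The construction commutes with the local monodromy. It thus defines a locally liftable holomorphic map
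\[
\Phi:(b,t,u)\longmapsto[\omega_u]\in G\backslash\D
\]
of generic rank $11$ on the complement of $t=t_l(b)$ in a polydisc. By Borel's extension theorem \cite{Bo}, $\Phi$ extends to a map from the whole polydisc to the Baily--Borel compactification. So it defines a meromorphic map to $\Fbar$.

We regard a modular form of weight $k$ as a function of degree $-k$ on the cone over $\D$. Evaluation at $\omega_u$ turns $\Phi^*\sigma$ into an $m$-canonical form, holomorphic for $t\neq t_l(b)$. Near a general point of $t=t_l(b)$ it equals $\phi(\omega_u)^j\,\Phi^*\sigma_\phi$, in the notation of \eqref{eq:local}. The second factor is holomorphic. The first is bounded, because the Petersson norm $|\phi(\omega_u)|\,(\omega_u\cdot\bar\omega_u)^{k_0/2}$ of a cusp form is bounded. Hence $\Phi^*\sigma$ is holomorphic on the whole polydisc, and
\[
\Phi^*\sigma=\bigl(c(b,t)\,u^\nu+O(u^{\nu+1})\bigr)\,(db\wedge dt\wedge du)^m
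\]
with $c$ holomorphic and not identically zero.

\emph{Step 3: the degree of $c$.} The same construction applies near all other points of $\B\times\CC$. Changing $f$ alters $\omega_u$ only to second order in $u$. So the local functions $c$ glue to a holomorphic function on $\B\times\CC$. Near $t=\infty$ we use
\[
t'=1/t,\qquad\omega'=t\omega,\qquad u'=tu,
\]
for which $\omega'_{u'}=t\omega_u$. The leading coefficient in these coordinates is
\[
\pm\,t^{-k}\,t^{2m}\,t^{-m-\nu}\,c(b,t),
\]
and it is holomorphic at $t'=0$. So for general $b$ the function $c(b,\cdot)$ is a non-zero polynomial of degree at most $\nu+k-m$. In particular $\nu\geq m-k$.
\end{proof}

\section{The case of low genus}\label{sec:low}

\subsection{A numerical criterion}
Put $\delta(d)=3/4$ for even $d$ and $\delta(d)=15/16$ for odd $d$, and define
\[
R(d)=\frac{7623}{8192}\sqrt d-\frac{15\sqrt2}{8}-\delta(d).
\]

\begin{prop}\label{prop:crit}
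Let $v_1,\dots,v_r$, with $r\geq0$, be admissible vectors with pairwise distinct values of $n$ and with $d\nmid a$. If $\sum\mu(v_j)>R(d)$, then $\Fns$ is uniruled.
\end{prop}

\begin{proof}
Otherwise $K_{\Fbar}$ is pseudoeffective by \cite{BDPP}. As $\HH$ is big, there are then $(m,k)$-forms $\sigma$ with $k/m$ arbitrarily small. The two mirror divisors of \S\ref{sec:per} and the $Z(v_j)$ have no common components. For the mirrors, $\mu/2$ equals $\delta(d)$ and $120\cdot2^{-11/2}=15\sqrt2/8$ respectively. Lemma~\ref{lem:vol} and Proposition~\ref{prop:van} yield
\[
11m+k\geq\frac{2^{13}}{693\sqrt d}\Bigl(m\,\delta(d)+\frac{15\sqrt2}{8}\,m+(m-k)\sum\mu(v_j)\Bigr).
\]
Dividing by $m$ and letting $k/m\to0$, we find $\sum\mu(v_j)\leq R(d)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(i)}
We have to treat $d\leq29$ and $d=31,32,33,35,39,41$. For $d\leq13$ one has $R(d)<0$, and Proposition~\ref{prop:crit} applies with $r=0$.

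For $14\leq d\leq29$ and $d\neq28$ we take $A^2=22$, $h=A+qD$ and $x=D$, with the following values.
\[
\begin{array}{c|c|ccccccc}
d&14,\dots,21&22&23&24&25&26&27&29\\ \hline
A\cdot D&d-10&11&8&12&9&8&10&11\\
D^2&-2&0&-2&2&-2&-2&-2&-2\\
q&1&1&2&1&2&3&2&2\\
a&d-12&11&4&14&5&2&6&7\\
4dn&4d+a^2&121&108&100&125&108&144&165
\end{array}
\]
Here $\Delta=4dn$, and the conditions of Definition~\ref{def:adm} hold in each column. Since $n>1$, we get $\mu(v)>3/2$. On the other hand $R(d)<1.43$ for these $d$.

The remaining values of $d$ are covered by the next table. Each row gives an admissible lattice and a basis $h,x$ of $\Pi_\QQ\cap\TT^\vee$. The values of $\mu$ are rounded down and those of $R(d)$ are rounded up.
\[
\begin{array}{c|ccc|cc|cc|c|c}
d&A^2&A\cdot D&D^2&h&x&a&4dn&\mu(v)&R(d)\\ \hline
28&28&14&0&A+D&A/2&21&49&2.54&1.53\\ \hline
31&22&9&-2&A+4D&D&1&125&1.56&1.60\\
 &22&10&0&A+2D&D&10&100&0.57&\\ \hline
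32&22&10&-2&A+3D&D&4&144&2.86&1.87\\ \hline
33&22&11&0&A+2D&D&11&121&1.39&1.76\\
 &12&12&-2&A+3D&A/2+D&30&42&0.44&\\ \hline
35&22&11&-2&A+3D&D&5&165&3.70&1.92\\ \hline
39&22&11&-2&A+4D&D&3&165&2.04&2.23\\
 &10&10&-2&2A+D&A&30&120&0.44&\\ \hline
41&22&11&-2&A+5D&D&1&165&1.55&2.37\\
 &22&9&-2&3A-2D&A-D&17&125&0.33&\\
 &22&10&0&A+3D&D&10&100&0.12&\\
 &28&12&-2&A+3D&A/2+D&38&50&0.34&\\
 &12&12&-2&A+5D&A/2+2D&40&42&0.13&
\end{array}
\]
For each $d$ the sum of the $\mu(v)$ exceeds $R(d)$, so Proposition~\ref{prop:crit} applies.\qed

\section{The case of high genus}\label{sec:high}

\subsection{Cusp forms of low weight}
The lattice
\[
\LL'=U^{\oplus2}\oplus E_8(-2)\oplus D_8(-1)
\]
has signature $(2,18)$ and discriminant form $2_{I\!I}^{+10}$. It carries a holomorphic automorphic product $\Psi$ of weight $8$, obtained by lifting $\eta(\tau)^{-8}\eta(2\tau)^{-8}$, cf.~\cite{Sch}. The zeros of $\Psi$ are simple. They are the mirrors of the \emph{roots}, by which we mean the vectors of square $-2$ in $\LL'$ and those of square $-1$ in $\LL'^\vee$. In particular $\Psi$ changes sign under the reflection in any root.

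By Kneser's theorem \cite[Thm.~1.1]{GHS2}, the group $\widetilde O^+(\LL')$ is generated by reflections in vectors of square $-2$. So $\Psi$ has character $\det$ on $\widetilde O^+(\LL')$, as well as on $W(E_8)$.

Let $l\in\ZZ^8$ satisfy $\sum l_j^2=2d$. Then $l\in D_8$, and $w\mapsto l$ embeds $\LL$ in $\LL'$. The roots orthogonal to $\LL$ are the vectors of $\ZZ^8$ of Euclidean square length $1$ or $2$ that are orthogonal to $l$. If $m_j$ coordinates of $l$ have absolute value $j$, the number of these roots up to sign is
\[
r(l)=m_0^2+\sum_{j>0}\binom{m_j}{2}.
\]

\begin{prop}\label{prop:qp}
If $r(l)=3$, then $\Fbar$ has a non-zero canonical form. If $r(l)=1$, then $\Fbar$ is of general type.
\end{prop}

\begin{proof}
Let $\pm\alpha_1,\dots,\pm\alpha_r$ be the roots orthogonal to $\LL$. As in \cite{BKPS}, consider
\[
F(Z)=\frac{\Psi(Z)}{\prod(\alpha_j\cdot Z)}\bigg|_{\LL\otimes\CC}.
\]
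This is a non-zero holomorphic form of weight $8+r$ on $\D$. An element of $\widetilde O^+(\LL)$, extended by the identity on $\LL^\perp$, lies in $\widetilde O^+(\LL')$. Therefore $F$ is modular for $G$ with character $\det$.

At a zero-dimensional cusp of $\D$, the Fourier expansion of $\Psi$ is supported on vectors $\xi=\xi_1+\xi_2$ with $\xi^2\geq0$, where $\xi_2$ is the component in the negative definite space $\LL^\perp\otimes\QQ$. Up to a constant, $F$ is the restriction of $\partial_{\alpha_1}\cdots\partial_{\alpha_r}\Psi$. As $r>0$, only the terms with $\xi_2\neq0$ survive, and for these $\xi_1^2>0$. So $F$ is a cusp form.

If $r=3$, then $F$ has weight $11=\dim\D$ and defines a canonical form on $\Fbar$ by Freitag's criterion, cf.~\cite[\S1]{GHS1}. If $r=1$, the weight $9$ and the rank of $\LL$ are both odd, so $F$ has character $\det$ on $\pm G$. Hence $F$ vanishes on the mirrors of all reflections in $\pm G$, which make up the ramification divisor. In dimension at least $9$, a cusp form of weight less than the dimension that vanishes on the ramification divisor forces general type \cite[Thm.~1.1]{GHS1}; see also \cite{Ma}.
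\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(ii)}
We have to treat $2d=60,68,72,76,80$, the even numbers $84\leq2d\leq92$, and all $2d\geq96$.

Every integer greater than $390$ is a sum of seven distinct positive squares \cite{HK,BHP}. Adding a zero coordinate gives a vector with $r(l)=1$. So $\Fns$ is of general type for $g\geq393$.

For the other values we exhibit vectors with $r(l)=3$. This equality holds in three situations: $l$ has one zero and two pairs of equal coordinates; it has no zero and three pairs; it has no zero and one triple. In each case there must be no further coincidences. We write a vector as the string of its coordinates, preceded by the sum of their squares.
\[
\begin{array}{rl@{\qquad}rl@{\qquad}rl@{\qquad}rl}
60&01122345&68&01223345&72&01123445&76&01123346\\
80&01233445&84&01223455&86&01223446&88&01223356\\
90&11233455&92&01223347&96&01234455&98&01123357\\
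100&01122457&102&01224456&104&01223556&106&01223466\\
108&01124556&110&02234456&112&01123566&114&01123557\\
116&01223358&118&01234466&120&01233566&122&01224566\\
124&01134566&126&01134557&128&01344556&130&02234566
\end{array}
\]
The next strings have seven coordinates, follow the same patterns, and represent all integers from $83$ to $115$.
\[
\begin{array}{rl@{\qquad}rl@{\qquad}rl@{\qquad}rl}
83&0223455&84&1233346&85&0133455&86&1133455\\
87&0124455&88&1124455&89&1113456&90&0122366\\
91&1122366&92&0134455&93&1134455&94&0112466\\
95&0123366&96&1123366&97&0122466&98&1122466\\
99&1223366&100&0133447&101&1133447&102&1113457\\
103&0112566&104&2334455&105&0223466&106&0122566\\
107&1122566&108&1133466&109&0124466&110&1124466\\
111&1234447&112&2233556&113&1224466&114&0134466\\
115&1134466
\end{array}
\]
Appending the coordinate $7$ to the strings for $83,85,\dots,97$ gives the even numbers from $132$ to $146$. Appending one of the coordinates $8,\dots,17$ to an arbitrary string gives every integer from $147$ to $404$. Proposition~\ref{prop:qp} concludes the proof.\qed

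\begin{remark}
The two halves of the argument can be checked against each other. For $d=44$, the admissible triple $(22,11,0)$ with $h=A+3D$ shows that every canonical form vanishes along the divisor of type I with $a=11$ and $4dn=121$. The canonical form attached to $l=01223356$ does vanish there, because the root $00000011$ has scalar product $11$ with $l$.
\end{remark}

\medskip
\noindent\emph{Note on the abstract.} The form constructed in the non-uniruled genera is a canonical form for $g\leq 391$. For $g\geq 393$ the proof gives general type, hence pluricanonical forms.

\end{document}
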